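\documentclass[a4paper]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[linesnumbered,algoruled,lined,noend]{algorithm2e}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{prop}{Proposition}[section]
\newtheorem{corollary}{Corollary}[section]
\newtheorem{observation}{Observation}[section]
\newtheorem{definition}{Definition}[section]

\DeclareMathOperator{\low}{low}
\DeclareMathOperator{\gr}{gr}
\DeclareMathOperator{\id}{id}
\DeclareMathOperator{\spn}{span}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\cell}[1]{\mathsf{#1}}

\title{Reading a Connection Matrix off a Column Reduction: A Short Proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A connection matrix records how the Morse sets of a dynamical system are attached to one another. Dey, Haas and Lipi\'nski proved that one is obtained in cubic time by {\sc ConMat}, a restricted form of the exhaustive persistence algorithm that performs no row additions. We give a short proof of this theorem from the definitions. It rests on one identity: the change of basis made by the algorithm alters the coordinates of a cycle only by erasing those that belong to homogeneous columns. The input complex then splits into the output and a sum of contractible pairs. The proof needs no auxiliary reduction, no row operations, no successive cancellations and no perturbation lemma, and it holds over every field.
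\end{abstract}

\section{Introduction}

Connection matrices do for a Morse decomposition what the Morse boundary operator does for a gradient flow: they recover global homology from local indices, and their non-zero entries detect connecting trajectories. They are due to Franzosa~\cite{Fr89}. Through the work of Robbin and Salamon~\cite{RS92}, Harker, Mischaikow and Spendlove~\cite{HMS21}, and Mrozek and Wanner~\cite{MW21}, finding one has become a problem in linear algebra. A chain complex filtered by a poset is given, and one seeks an equivalent complex whose boundary map strictly lowers the grade.

Dey, Lipi\'nski, Mrozek and Slechta~\cite{DLMS24} solved this problem by a single pass of column and row additions. Dey, Haas and Lipi\'nski~\cite[Theorem~4.1]{DHL25} then showed that left-to-right column additions suffice. Their algorithm {\sc ConMat} reduces the boundary matrix and deletes the so-called homogeneous and targetable rows and columns. Their proof has three stages. It compares the reduced matrix with a complete persistence reduction, to show that no column is both homogeneous and targetable. It then restores the row additions and checks that they affect neither the run nor the output. Finally, it removes the deleted indices by repeated use of~\cite[Proposition~4.9]{DLMS24}.

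Two closely related algorithms have their own correctness proofs. The earlier chunk algorithm of Fugacci and Kerber~\cite{FK19} performs the same kind of simplification on multifiltered complexes. It is justified by comparison with a modified algorithm, made of elementary basis changes and pair removals, each of which is shown to be a homotopy equivalence. Torras-Casas, Yim and Pennig~\cite{TYP25} derive a formula for a connection matrix from the homological perturbation lemma and turn it into a column reduction. The reduction rule of {\sc ConMat} also appears in recent work on minimal presentations~\cite{DLM26}, where it is carried out in matrix multiplication time.

In this note we prove the theorem of~\cite{DHL25} in about a page, quoting no result. We record what the loops of the algorithm do (Proposition~\ref{prop:loop}) and deduce a formula for cycles (Proposition~\ref{prop:cycle}). Applied to a homogeneous column, the formula replaces the first stage above. Applied to a retained column, it shows that the output is the boundary matrix of a \emph{subcomplex} of the input, and this replaces the other two stages (Theorem~\ref{thm:main}). As a supplement, we recover the invariance of the output under reordering of the Morse sets~\cite[Theorem~4.2]{DHL25}.

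The ingredients have familiar ancestors. The formula is modelled on the expansion of a graph cycle into the fundamental cycles of a spanning tree; see~\cite{EO20,MS25} for the corresponding bases in ordinary persistence. Here the basis chains need not be cycles. Using a reduced column as the basis vector at its pivot is standard in persistence~\cite{dSMV11,MPS17}, and the splitting of a complex into a minimal and a contractible part is classical. Our contribution is to see that the formula survives the partial reduction made by {\sc ConMat} and yields this splitting at once.

\section{Background and overview}

\subsection{Morse decompositions}

In the setting of~\cite{DHL25}, a Morse decomposition of a multivector field on a finite simplicial complex $K$ is a partition $K=\bigsqcup_{p\in P}M_p$ into Morse sets, indexed by a poset $P$ so that the index weakly decreases along every path of the dynamics. A step from a simplex to one of its faces is always a path. Hence the faces of a simplex in $M_p$ lie in sets $M_{p'}$ with $p'\leq p$. Giving each simplex of $M_p$ the grade $p$ therefore makes the chain complex of $K$ a filtered chain complex in the sense of Section~\ref{sec:algebra}. Nothing else about the dynamics is needed.

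\subsection{Overview of the proof}

After the reduction, column $j$ holds the boundary of a chain $v_j$, written in the original basis $(e_i)$. Row additions would rewrite it in the basis $(v_i)$. But a boundary is a cycle, and we show that a cycle is rewritten simply by dropping its homogeneous terms and replacing $e_i$ by $v_i$ in the others. Deleting the homogeneous rows thus does the work of the row additions.

\subsubsection*{Example}

Take the running example of~\cite{DHL25}, over $\ZZ_2$. A square is cut into two triangles by the diagonal $\cell{CA}$. The Morse sets are the perimeter, the diagonal and each triangle, and we order the simplices as
\[
\cell{A},\cell{B},\cell{C},\cell{D},\cell{AB},\cell{BC},\cell{CD},\cell{DA}\mid\cell{CA}\mid\cell{ABC}\mid\cell{CDA}.
\]
The homogeneous columns turn out to be $\cell{AB},\cell{BC},\cell{CD}$, with pivots $\cell{B},\cell{C},\cell{D}$. The reduction gives $v_{\cell{DA}}=\cell{AB}+\cell{BC}+\cell{CD}+\cell{DA}$ and $v_{\cell{CA}}=\cell{AB}+\cell{BC}+\cell{CA}$, and leaves the triangles unchanged. Then
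\[
d\,v_{\cell{ABC}}=\cell{AB}+\cell{BC}+\cell{CA}=v_{\cell{CA}},\qquad
d\,v_{\cell{CDA}}=\cell{CD}+\cell{DA}+\cell{CA}=v_{\cell{DA}}+v_{\cell{CA}}.
\]
In both cases the last expression comes from the middle one by the rule above. Its terms are the non-zero entries of the connection matrix.

\section{Algebraic formulation}\label{sec:algebra}

Fix a finite poset $P$ and a field $\Bbbk$. The case treated in~\cite{DHL25} is $\Bbbk=\ZZ_2$.

\paragraph{Filtered complexes and maps}
Let $C$ be a vector space with a basis $e_1,\dots,e_n$, where $e_i$ has a \emph{degree} $\deg i\in\ZZ$ and a \emph{grade} $\gr i\in P$. Put
\[
C_q^{\leq p}:=\spn\{e_i\mid \deg i=q,\ \gr i\leq p\}.
\]
A linear map $C\to C'$ between such spaces is \emph{filtered of degree $k$} if it sends $C_q^{\leq p}$ into $(C')_{q+k}^{\leq p}$ for all $p,q$. Equivalently, it shifts degrees by $k$, and its block from grade $p$ to grade $p'$ vanishes unless $p'\leq p$. A \emph{filtered chain complex} is a pair $(C,d)$ with $d\colon C\to C$ filtered of degree $-1$ and $d^2=0$. Filtered chain maps and filtered chain homotopies are those that are filtered of degree $0$ and $1$, respectively. They define \emph{filtered chain homotopy equivalence} in the usual way.

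\begin{definition}[Conley complex and connection matrix]
A \emph{Conley complex} of $(C,d)$ is a filtered chain complex $(\bar C,\bar d)$ that is filtered chain homotopy equivalent to $(C,d)$ and in which the block of $\bar d$ from grade $p$ to grade $p$ vanishes for every $p\in P$. The matrix of $\bar d$ is a \emph{connection matrix} of $(C,d)$.
\end{definition}

\paragraph{Ordered bases}
Our only assumption on the order of the basis is
\begin{equation}\label{eq:order}
\gr i<\gr j\ \Longrightarrow\ i<j.
\end{equation}
The $d$-admissible input bases of~\cite{DHL25} are sorted along a linear extension of $P$, so they satisfy~\eqref{eq:order}. We do not need the matrix of $d$ to be upper triangular.

For a chain $c$, let $c[i]$ be its coefficient at $e_i$. If $c\neq0$, its \emph{pivot} $\low c$ is the largest $i$ with $c[i]\neq0$. We abbreviate $F_j:=C_{\deg j}^{\leq\gr j}$.

\begin{observation}\label{obs:basis}
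Suppose that $w_j\in F_j$ and $\low w_j=j$ for all $j$. Give $w_j$ the degree and grade of $e_j$. Then $(w_j)$ is a basis of $C$ that defines the same subspaces $C_q^{\leq p}$, and hence the same filtered maps, as $(e_j)$.
\end{observation}
\begin{proof}
The $w_j$ have distinct pivots, so they are independent. Those of degree $q$ and grade at most $p$ lie in $C_q^{\leq p}$, and their number is its dimension.
\end{proof}

\section{Algorithm}

Let $A$ be the matrix of $d$. We identify its columns with chains.

\begin{definition}
Column $j$ is \emph{homogeneous} if it is non-zero and its pivot has grade $\gr j$. An index is \emph{targetable} if it is the pivot of a homogeneous column.
\end{definition}

\begin{algorithm}[H]
\caption{{\sc ConMat}~\cite{DHL25}}
\KwData{The $n\times n$ matrix $A$ of $d$, with the grades of its columns}
$R:=A$\;
\For{$j:=1$ \KwTo $n$}{
  \For{$i:=n$ \textnormal{\textbf{down to}} $1$}{
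    \If{$R[i,j]\neq0$ and some homogeneous column $s<j$ of $R$ has pivot $i$}{
      $R[\cdot,j]:=R[\cdot,j]+\lambda R[\cdot,s]$, where $\lambda=-R[i,j]/R[i,s]$\;
    }
  }
}
$H:=$ the homogeneous indices of $R$, \ $T:=$ the targetable indices of $R$\;
$J:=\{1,\dots,n\}\setminus(H\cup T)$\;
\Return{$R[J,J]$}
\end{algorithm}

\medskip
Over $\ZZ_2$ we have $\lambda=1$, and this is the algorithm of~\cite{DHL25}. There the inner loop starts at the pivot of column $j$, which only skips zero entries.

\subsection{Reductions}

From now on $R$ is the final matrix and $r_j$ is its $j$th column. Column $j$ changes only in round $j$ of the outer loop. So every column that is added to another is already final: it is $r_s$ for some $s\in H$.

\begin{prop}\label{prop:loop}
The following hold for every $j$.
\begin{enumerate}
\item[(a)] $r_j=dv_j$ for a chain $v_j\in F_j$ with $v_j-e_j\in\spn\{e_h\mid h\in H,\ h<j\}$.
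\item[(b)] If $j\notin H$ and $r_j[i]\neq0$, then $\gr i<\gr j$.
\item[(c)] If $h\in H$ and $r_j[\low r_h]\neq0$, then $j\leq h$ and $j\in H$.
\end{enumerate}
\end{prop}
\begin{proof}
(a) Start with $v_j=e_j$, and add $\lambda v_s$ to $v_j$ whenever $\lambda r_s$ is added to column $j$. We check that each addition preserves~(a) for the current columns. As $s\in H$ and $s<j$, only $v_j\in F_j$ is in question. If row $i$ triggers the addition, then $e_i$ occurs in both $dv_s$ and $dv_j$. Hence $\deg s=\deg j$ and $\gr s=\gr i\leq\gr j$, so $v_s\in F_s\subseteq F_j$.

(b) By (a), every index in the support of $r_j$ has grade at most $\gr j$. Since $j\notin H$, the pivot $\ell$ of $r_j$ has $\gr\ell<\gr j$. If $\gr i=\gr j$, then~\eqref{eq:order} gives $\ell<i$, contrary to the definition of a pivot.

(c) Let $t=\low r_h$. If $j>h$, then column $h$ is available in round $j$, so the entry in row $t$ is zero after that row is visited. It stays zero, because the columns added afterwards have smaller pivots. Thus $j\leq h$. If $j\notin H$, then (b) gives $\gr h=\gr t<\gr j$, so $h<j$ by~\eqref{eq:order}, a contradiction.
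\end{proof}

\begin{prop}[Cycle formula]\label{prop:cycle}
If $dz=0$, then $z=\sum_{j\notin H}z[j]\,v_j$.
\end{prop}
\begin{proof}
Since $\low v_j=j$, we can write $z=\sum_ja_jv_j$. For $j\notin H$, part~(a) shows that $e_j$ occurs only in $v_j$, so $a_j=z[j]$. Suppose that $a_h\neq0$ for some $h\in H$. Take the least such $h$ and put $t=\low r_h$. By part~(c),
\[
0=(dz)[t]=\sum_ja_j\,r_j[t]=a_h\,r_h[t]\neq0,
\]
a contradiction.
\end{proof}

\begin{theorem}[Dey, Haas and Lipi\'nski]\label{thm:main}
Let $A$ be the $n\times n$ matrix of a filtered chain complex $(C,d)$ in a basis satisfying~\eqref{eq:order}. On input $A$, {\sc ConMat} returns a connection matrix of $(C,d)$ in $O(n^3)$ time, where field operations have unit cost.
\end{theorem}
\begin{proof}
Every $r_j=dv_j$ is a cycle, so the cycle formula applies to it.

Let $h\in H$ and write $t(h):=\low r_h$. The formula expresses $r_h$ through the $v_j$ with $j\notin H$. Since $\low v_j=j$, it follows that $t(h)\notin H$. Thus $H$, $T$ and $J$ partition the indices. The map $t\colon H\to T$ is a bijection, because $t(h)=t(h')$ gives $h\leq h'\leq h$ by Proposition~\ref{prop:loop}(c).

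Put $w_j:=v_j$ for $j\in J\cup H$, and $w_{t(h)}:=r_h$ for $h\in H$. As $\gr t(h)=\gr h$ and $\deg t(h)=\deg h-1$, we have $r_h=dv_h\in F_{t(h)}$. By Observation~\ref{obs:basis}, we may therefore work in the basis $(w_j)$. In this basis,
\begin{equation}\label{eq:split}
dw_j=\sum_{i\in J}R[i,j]\,w_i\quad(j\in J),\qquad\qquad
dw_h=w_{t(h)},\quad dw_{t(h)}=0\quad(h\in H).
\end{equation}
The first equation is the cycle formula for $r_j$, whose entries in the rows $T$ vanish by Proposition~\ref{prop:loop}(c).

So $\bar C:=\spn\{w_j\mid j\in J\}$ is a subcomplex with boundary matrix $R[J,J]$, and both the inclusion $\iota\colon\bar C\to C$ and the coordinate projection $\pi\colon C\to\bar C$ are chain maps. Let $S$ send $w_{t(h)}$ to $w_h$ for $h\in H$, and all other $w_j$ to $0$. Evaluating on the basis with~\eqref{eq:split} gives
\[
\pi\iota=\id_{\bar C},\qquad \id_C-\iota\pi=dS+Sd.
\]
Each of $\iota,\pi,S$ sends a basis vector to zero or to a basis vector of the same grade, so they form a filtered chain homotopy equivalence. By Proposition~\ref{prop:loop}(b), the entries of $R[J,J]$ between equal grades vanish. Hence $R[J,J]$ is a connection matrix.

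For the running time, store the pivot of each finished column. Each of the $n^2$ pairs $(i,j)$ then costs $O(n)$ for the search for $s$ and for at most one column addition.
\end{proof}

\subsection{Independence of the Morse order}

The proof of the main theorem is complete. Proposition~\ref{prop:loop} also identifies the output with the Schur complement familiar from Gaussian elimination in chain complexes (see e.g.~\cite{RoSe10}). This gives a short proof of~\cite[Theorem~4.2]{DHL25}.

\begin{corollary}
The matrix $A[T,H]$ is invertible, and
\[
R[J,J]=A[J,J]-A[J,H]\,A[T,H]^{-1}A[T,J].
\]
If the basis is reordered so that~\eqref{eq:order} still holds and the order within each grade is kept, then the output changes only by the corresponding permutation of its rows and columns.
\end{corollary}
\begin{proof}
Let $V$ be the matrix with columns $v_j$, so that $R=AV$. Proposition~\ref{prop:loop}(a) gives
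\[
R[\cdot,H]=A[\cdot,H]\,V[H,H],\qquad R[\cdot,J]=A[\cdot,J]+A[\cdot,H]\,V[H,J].
\]
By Proposition~\ref{prop:loop}(c), $R[T,H]$ is triangular with non-zero diagonal when row $t(h)$ is matched with column $h$. Hence $A[T,H]$ is invertible. Also $R[T,J]=0$, so $V[H,J]=-A[T,H]^{-1}A[T,J]$, and the formula follows.

It remains to show that the reordering does not change which basis vectors belong to $H$ and $T$. Consider the diagonal block of a grade $p$. An addition to a column of grade $p$ either is triggered by a row of grade $p$ and uses a column of grade $p$, or uses a column of smaller grade and leaves the block unchanged. By Proposition~\ref{prop:loop}(b), a finished column of grade $p$ is homogeneous exactly when it is non-zero in the block, and its pivot then lies in the block. So the block evolves as if {\sc ConMat} were run on it alone, and this run determines the elements of $H$ and $T$ of grade $p$.
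\end{proof}

\section{Conclusions}

The correctness of {\sc ConMat} comes from two features of its loops. Only homogeneous columns are added to other columns, and the pivot rows of homogeneous columns end up zero in all non-homogeneous ones. Together with $d^2=0$, these give the cycle formula and the splitting~\eqref{eq:split}. The argument allows any field and any order within a Morse set. It also shows that the chains $v_j$ with $j\in J$, which can be recorded within the same time bound, span a Conley complex inside the input complex.

\end{document}
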